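# Independent sets in ordered outerstring graphs in polynomial time, and constrained labeling with arbitrary leaders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A crossing-free external labeling is an independent set in an outerstring graph. The known polynomial algorithm for maximum-weight independent set in these graphs is polynomial in the size of a drawing, and drawings may need exponential size. We give an algorithm that is polynomial in the number of vertices. It reads only the graph, the weights, and the order in which the strings meet the boundary. The best previous bound for this input was quasi-polynomial.

We deduce that external labeling with arbitrary, overlapping grouping constraints is solvable in polynomial time, for any finite set of candidate leaders, any contour and any number of sides. In contrast, ordering constraints that compare labels across two sides are NP-complete on their own.

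## 1. Introduction

In external labeling, features of a figure are joined by non-crossing curves, called *leaders*, to labels on the contour of the figure. Every candidate leader reaches the contour, so the conflicts between candidates form an outerstring graph.

Formally, a graph $G$ on $V=\{1,\dots,n\}$ is an **ordered outerstring graph** if there are compact connected sets $K_1,\dots,K_n$ in a closed disk such that:

- each $K_v$ contains a boundary point $p_v$, its *anchor*;
- the anchors $p_1,\dots,p_n$ occur in this cyclic order;
- distinct $u,v$ are adjacent exactly when $K_u\cap K_v\neq\emptyset$.

Coinciding anchors can be pulled apart in a collar outside the disk without changing the graph, so we may assume that anchors are distinct. Every outerstring graph has such a numbering. In labeling it is simply the order of the label positions.

### Previous results

**Independent sets.** The complexity of independent set in outerstring graphs was listed as open by Flier, Mihalák, Widmayer and Zych [8]. Keil, Mitchell, Pradhan and Vatshelle [9] solved Maximum Weight Independent Set (MWIS) in time $O(s^3)$, given a polygonal representation with $s$ segments. Biedl, Biniaz and Derka [3] then showed that $s$ must sometimes be exponential in $n$.

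Algorithms polynomial in $n$ are known for subclasses, such as strip-grounded monotone outerstring graphs [3] and sparse outerstring graphs [2]. In 2026, Bieliński, Piecyk and Rzążewski [5] solved MWIS in quasi-polynomial time in ordered graphs with no induced pair of crossing edges. This class contains all ordered outerstring graphs [4]. To my knowledge, this was the best bound for them in terms of $n$.

**Labeling.** Bose, Carmi, Keil, Mehrabi and Mondal [6] used [9] to settle several multi-sided labeling problems without semantic constraints. Niedermann, Nöllenburg and Rutter [11] noted that this approach does not account for costs between consecutive labels. They handled such costs in a model with straight leaders.

Depian, Nöllenburg, Terziadis and Wallinger [7] studied grouping and ordering constraints for L-shaped (*po*) leaders. With fixed candidate positions, they gave a polynomial algorithm for one side and proved NP-completeness for two sides, using both kinds of constraints. Among other questions, they asked about:

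- algorithms for disjoint groups;
- other leader types and labeling styles;
- soft constraints;
- ordering constraints that also apply across sides.

### New results

**Theorem 1.** *Given an ordered outerstring graph with rational vertex weights, and no representation of it, a maximum-weight independent set can be found in deterministic polynomial time.*

**Theorem 2.** *For any finite set of candidate leaders, any contour and any number of sides, a minimum-cost labeling satisfying an arbitrary family of grouping constraints can be found in polynomial time, if one exists. Costs may depend on single candidates and on pairs of consecutive candidates. Soft groups may be added if each feature lies in a bounded number of them.*

The precise model is in Section 6. Theorem 2 includes the two-sided problem of [7] with fixed candidates and no ordering constraints, even when groups overlap.

**Theorem 3.** *Suppose ordering constraints compare label heights regardless of side. Then deciding whether a two-sided po-labeling exists is NP-complete, even with fixed candidates, uniform labels and no groups.*

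Theorem 1 has two limitations. It needs the anchor order, and I do not settle the case in which only the unordered graph is given. Its exponent is also very large, so it is a complexity result and not a practical algorithm.

### The idea

We assemble the optimum $I$ by repeatedly merging adjacent intervals of $V$, keeping a pool of guesses for the part of $I$ in each interval. Combining guesses would make the pool grow exponentially, so we compare them in pairs and discard any guess that loses a local exchange.

Two facts make this work. Only polynomially many guesses for an interval can survive the comparisons (Lemmas 2 and 5). For a suitable order of merges, the correct guess never loses (Lemmas 3 and 4). Both facts are proved using a representation, which the algorithm never sees.

Lemma 2 builds on the observation of Marx and Pilipczuk [10] that a branching point of a planar Voronoi diagram is determined by a bounded number of objects. Storing explicit solutions and identifying a unique optimum by exchange arguments is in the spirit of the container method [1].

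**Notation.** We write $N(v)$ for the neighborhood of $v$, $N[T]$ for the closed neighborhood of a set $T$, and $S\triangle S'$ for symmetric difference. Components are identified with their vertex sets. We assume $n\ge3$.

## 2. A planar model

**Lemma 1.** *There is a plane graph $D$ whose outer face is bounded by a cycle $o_1o_2\cdots o_n$ and whose inner faces are triangles, together with vertex sets $\sigma(v)$ for $v\in V$, such that:*

1. *$\sigma(v)$ induces a connected subgraph of $D$;*
2. *$\sigma(v)$ contains $o_v$ and no other outer vertex;*
3. *distinct $u,v$ are adjacent in $G$ exactly when $\sigma(u)\cap\sigma(v)\ne\emptyset$.*

*Proof.* Choose $\delta>0$ smaller than the distance between any two disjoint sets $K_u,K_v$. Triangulate the disk by possibly curved triangles of diameter less than $\delta/2$, with the anchors among the vertices. Let $\sigma(v)$ consist of the corners of all closed triangles that meet $K_v$.

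This set is connected because $K_v$ is. If $K_u$ meets $K_v$, then $\sigma(u)$ meets $\sigma(v)$. Conversely, if $\sigma(u)$ meets $\sigma(v)$, then $K_u$ and $K_v$ are at distance less than $\delta$, so they intersect.

Draw a new cycle $o_1\cdots o_n$ around the disk and add the edges $o_vp_v$. Triangulate each new inner face with a new central vertex, and add $o_v$ to $\sigma(v)$. ∎

We fix this model; its size will not matter. We use the Jordan curve theorem in the following form.

> **(J)** Let $\Gamma,\Lambda$ be disjoint connected vertex sets of $D$ with $o_a,o_b\in\Gamma$ and $o_u,o_v\in\Lambda$. If $a<u<b$, then $a<v<b$.

## 3. Independent sets have few types

**Lemma 2.** *Let $X,Y,Z$ be a partition of $V$ into three consecutive, possibly empty, intervals. Each independent set can be assigned one of at most $n^3$ types so that the following holds. If $S$ and $S'$ have the same type, then no component of $G[S\cup S']$ meets all of $X$, $Y$ and $Z$.*

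*Proof.* Give the edges of the outer cycle of $D$ length $1$ and all other edges length $n$. Let $d(p,v)$ be the distance from a vertex $p$ of $D$ to $\sigma(v)$. For a nonempty independent set $S$, the *$S$-owner* of $p$ is the $v\in S$ that minimizes $(d(p,v),v)$ lexicographically. Ownership has three properties.

**(a)** Each $v\in S$ owns $\sigma(v)$. If $v$ owns $p$, then it owns every shortest path from $p$ to $\sigma(v)$. Hence the vertices owned by $v$ form a connected set.

The first statement holds because the sets $\sigma(v)$, $v\in S$, are disjoint. For the second, let $p'$ lie on such a path at distance $t$ from $p$. Then $d(p',v)=d(p,v)-t$, while $d(p',u)\ge d(p,u)-t$ for every $u$.

**(b)** If $v\in R\subseteq S$ and $v$ is the $S$-owner of $p$, then $v$ is the $R$-owner of $p$. This is immediate from the definition.

**(c)** The outer vertices owned by $v$ form an arc of the outer cycle containing $o_v$.

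Indeed, by the choice of lengths, a shortest path from an outer vertex to $\sigma(v)$ runs along the outer cycle to $o_v$. Now apply (a).

*Defining the type.* If $S$ misses one of $X,Y,Z$, its type is the name of one such interval.

Otherwise, color each vertex of $D$ by the interval that contains its $S$-owner. By (c), the three colors split the outer cycle into three nonempty arcs. So exactly one outer edge has colors $\{X,Y\}$. By the parity argument of Sperner's lemma, some inner face has an odd number of such edges, and hence has all three colors. Choose one such face. The type of $S$ is the triple $(a,b,c)\in X\times Y\times Z$ of the owners of its corners.

There are at most $(n/3)^3+3\le n^3$ types. The lemma is trivial for the three named types, so suppose $S$ and $S'$ both have type $(a,b,c)$.

*The triple determines the face.* At most one inner face has three different $\{a,b,c\}$-owners. Suppose there were two. Put a new vertex in each of them, joined to its three corners, and a third new vertex in the outer face, joined to $o_a,o_b,o_c$. Contracting the connected sets owned by $a$, $b$ and $c$ gives a $K_{3,3}$ minor in a planar graph, which is impossible.

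By (b), the faces chosen for $S$ and $S'$ therefore coincide. Moreover, the corners of this face can be named $y_a,y_b,y_c$ so that $v$ is both the $S$-owner and the $S'$-owner of $y_v$.

*A common separator.* Let $\Gamma$ be the union, over $v\in\{a,b,c\}$, of $\sigma(v)$ and a shortest path from $y_v$ to $\sigma(v)$. This set is connected and contains $o_a,o_b,o_c$. By (a), applied once to $S$ and once to $S'$, it is disjoint from $\sigma(u)$ for every $u\in(S\cup S')\setminus\{a,b,c\}$.

The vertices $a,b,c$ lie in $S\cap S'$, so they are isolated in $G[S\cup S']$. Let $C$ be any other component, and suppose it contains some $u\in Y$. The set $\bigcup_{v\in C}\sigma(v)$ is connected and disjoint from $\Gamma$. If $u<b$, then (J) puts $C$ strictly between $a$ and $b$, so $C$ misses $Z$. If $u>b$, then (J) puts $C$ strictly between $b$ and $c$, so $C$ misses $X$. ∎

## 4. A good order of merges

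Scale the weights to integers and replace $w(v)$ by $2^nw(v)+2^{v-1}$. Distinct subsets of $V$ now have distinct weights, and the unique optimum $I$ is also optimal for the original weights.

For $q\in V$, define its *star*
$$\operatorname{St}(q)=\{q\}\cup(N(q)\cap I).$$

Let $\mathcal B$ be a partition of $V$ into nonempty intervals, called *blocks*. If $A$ is the union of two consecutive blocks, then $q$ **jumps over** $A$ when $\operatorname{St}(q)$ is disjoint from $A$ and has elements on both sides of $A$. A vertex that jumps over some such union is a **jumper** for $\mathcal B$. Vertices of $I$ are never jumpers, since their stars are singletons.

A **guard** for an interval $A$, with respect to $\mathcal B$, is a set $T$ of at most three vertices such that:

- $N[T]$ contains every jumper that lies in $A$;
- $N[T]$ contains no vertex of $I\cap A$.

**Lemma 3.** *If $\mathcal B$ has at least two blocks, then the union of some two consecutive blocks has a guard.*

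*Proof.* If there are no jumpers, take any two consecutive blocks and $T=\emptyset$. So assume there is a jumper.

Suppose $q$ jumps over $A$. An *arch* of $q$ over $A$ consists of vertices $l,r\in\operatorname{St}(q)$, with $l$ left of $A$ and $r$ right of $A$, and a connected vertex set $\Gamma$ of $D$ such that
$$\{o_l,o_r\}\subseteq\Gamma\subseteq\sigma(q)\cup\sigma(l)\cup\sigma(r)$$
and
$$\Gamma\cap\sigma(x)=\emptyset\quad\text{for all }x\in I\setminus\{l,r\}.$$

We first show that an arch exists. Put $\theta(q)=\{o_q\}$, and put $\theta(x)=\sigma(x)$ for $x\in N(q)\cap I$. The sets $\theta(x)$, $x\in\operatorname{St}(q)$, are connected and pairwise disjoint. Each contains $o_x$ and meets $\sigma(q)$.

Inside $\sigma(q)$, take a path $P$ with the fewest edges from some $\theta(l)$ with $l$ left of $A$ to some $\theta(r)$ with $r$ right of $A$. Every element of $\operatorname{St}(q)$ is left or right of $A$, so no inner vertex of $P$ lies in any $\theta(x)$. Thus $\Gamma=\theta(l)\cup P\cup\theta(r)$ avoids $\sigma(x)$ for every $x\in(N(q)\cap I)\setminus\{l,r\}$. It also avoids $\sigma(x)$ for $x\in I\setminus N(q)$, since such an $x$ is adjacent to none of $q,l,r$. So we have an arch.

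Among all arches of all jumpers, choose one that minimizes $r-l$, and let $q,A,l,r,\Gamma$ be its data. We claim that $T=\{q,l,r\}$ guards $A$.

The set $T$ is disjoint from $A$, the vertex $q$ has no neighbor in $I\cap A$, and $T\setminus\{q\}\subseteq I$. Hence $N[T]$ misses $I\cap A$.

Now let $q'\in A\setminus N[T]$. Then $\sigma(q')$ avoids $\Gamma$. The other elements $x$ of $\operatorname{St}(q')$ lie in $I\setminus\{l,r\}$, so their sets $\sigma(x)$ avoid $\Gamma$ too. Apply (J) to $\Gamma$ and the connected set $\bigcup_{x\in\operatorname{St}(q')}\sigma(x)$. Since $l<q'<r$, all of $\operatorname{St}(q')$ lies strictly between $l$ and $r$. If $q'$ were a jumper, its arch would contradict the minimality of $r-l$. ∎

**Corollary.** *There are partitions $\mathcal B_0,\dots,\mathcal B_{n-1}$ such that $\mathcal B_0$ consists of the singletons, each $\mathcal B_t$ arises from $\mathcal B_{t-1}$ by merging two consecutive blocks, and every block of $\mathcal B_t$ has a guard with respect to $\mathcal B_t$.*

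*Proof.* A singleton $\{v\}$ is guarded by $\emptyset$ if $v\in I$, and by $\{v\}$ otherwise. At each step, merge the two blocks supplied by Lemma 3. A jumper for the coarser partition is also a jumper for the finer one, so all guards remain valid. ∎

## 5. The algorithm

A **window** $W$ consists of nine consecutive, possibly empty, intervals $A_{-4},\dots,A_4$ of $V$ and nine sets $T_{-4},\dots,T_4$ of at most three vertices each. It is specified by ten cut points and at most 27 vertices, so there are $O(n^{37})$ windows. Put
$$U(W)=\bigcup_{j=-4}^{4}\bigl(A_j\setminus N[T_j]\bigr).$$

Let $S,S'$ be independent subsets of $U(W)$. We say that $S'$ **beats** $S$ in $W$ if $G[S\triangle S']$ has a component $C$ such that:

- $C$ meets $A_0$ and at most one other interval $A_j$;
- $w(S'\cap C)>w(S\cap C)$.

This can be tested from the ordered graph and the weights alone.

**Lemma 4 (the correct guess is never beaten).** *Let $A_0$ be a block of $\mathcal B_t$. Let $W$ consist of $A_0$, the four blocks on either side of it, and their guards, padded with empty intervals where the partition ends. Put $E=\bigcup_jA_j$ and $S=I\cap E$. Then $S\subseteq U(W)$, and no independent subset of $U(W)$ beats $S$.*

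*Proof.* By the definition of guards, $U(W)$ contains $S$ and contains no jumper.

Let $S'\subseteq U(W)$ be independent. Let $C$ be a component of $G[S\triangle S']$ that meets $A_0$ and at most one other $A_j$. If $q\in S'\cap C$, then every neighbor of $q$ in $S$ lies outside $S'$, and hence lies in $C$. Therefore
$$\operatorname{St}(q)\cap E\subseteq C\qquad\text{for all }q\in S'\cap C.\tag{1}$$

We first show that $C\subseteq A_{-2}\cup\dots\cup A_2$. Suppose $C$ meets $A_j$ with $j\ge3$. Then $C\subseteq A_0\cup A_j$, so $C$ has an edge between these two intervals. One end $q$ of this edge is in $S'$ and the other is in $S\subseteq I$. So $\operatorname{St}(q)$ meets both $A_0$ and $A_j$, and by (1) it misses $A_1\cup A_2$. This makes $q\in U(W)$ a jumper, a contradiction. The case $j\le-3$ is symmetric.

Next, suppose some $q\in S'\cap C$ has a neighbor in $I$ to the right of $E$. Then $A_3$ and $A_4$ are genuine blocks, and $q$ lies to their left. By (1), $q$ jumps over $A_3\cup A_4$, again a contradiction. The left side is symmetric.

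Hence all neighbors in $I$ of vertices of $S'\cap C$ lie in $C$, and so $(I\setminus C)\cup(S'\cap C)$ is independent. Since $I$ is optimal and $I\cap C=S\cap C$, we get $w(S'\cap C)\le w(S\cap C)$. ∎

**Lemma 5 (few guesses survive).** *Let $W$ be any window and $\mathcal F$ any family of independent subsets of $U(W)$. The members of $\mathcal F$ that are beaten by no member of $\mathcal F$ have at most $n^{21}$ distinct intersections with $A_0$.*

*Proof.* For each $j=-3,\dots,3$, apply Lemma 2 with $Y=A_j$, and with $X$ and $Z$ the vertices before and after $A_j$. Each independent set receives a sequence of seven types. There are at most $n^{21}$ such sequences.

Suppose $S,S'\in\mathcal F$ have the same sequence but differ on $A_0$. Take a component $C$ of $G[S\triangle S']$ that meets $A_0$. If $C$ met three intervals $A_i,A_j,A_k$ with $i<j<k$, this would contradict Lemma 2 for $Y=A_j$. So $C$ meets at most two intervals. The sets $S\cap C$ and $S'\cap C$ are different and therefore have different weights. Thus one of $S,S'$ beats the other.

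Unbeaten sets with the same sequence of types therefore agree on $A_0$. ∎

**Algorithm.** Start with the pool $\mathcal P=\{\emptyset\}\cup\{\{v\}:v\in V\}$. Perform the following round $n-1$ times.

1. Let $\mathcal U$ be the family of all independent sets that are unions of at most ten members of $\mathcal P$.
2. For every window $W$, let $\mathcal F_W=\{S\in\mathcal U:S\subseteq U(W)\}$. For each $S\in\mathcal F_W$ that no member of $\mathcal F_W$ beats in $W$, add $S\cap A_0$ to $\mathcal P$.

Finally, output the heaviest member of $\mathcal P$.

*Proof of Theorem 1.* We show by induction that after $t$ rounds, $\mathcal P$ contains $I\cap B$ for every block $B$ of $\mathcal B_t$. This is clear for $t=0$.

For $t\ge1$, only the newly merged block needs attention, since nothing is ever removed from the pool. Call this block $A_0$, and take $W$ and $S$ as in Lemma 4. The window covers at most ten blocks of $\mathcal B_{t-1}$, so $S\in\mathcal U$ by induction. By Lemma 4, $S$ belongs to $\mathcal F_W$ and is unbeaten. Hence $S\cap A_0=I\cap A_0$ enters the pool.

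The only block of $\mathcal B_{n-1}$ is $V$, so at the end $I\in\mathcal P$. All members of $\mathcal P$ are independent, so the algorithm outputs $I$.

By Lemma 5, each window adds at most $n^{21}$ sets in each round, *regardless of the current size of the pool*. Throughout the algorithm, therefore,
$$|\mathcal P|=O(n\cdot n^{37}\cdot n^{21})=O(n^{59}),\qquad|\mathcal U|=O(n^{590}).$$
Comparing two sets takes $O(n^2)$ operations. The total is $O(n\cdot n^{37}\cdot n^{1180}\cdot n^2)=O(n^{1220})$ operations on numbers of polynomial length. ∎

## 6. Labeling with grouping constraints

### The model

The figure is a closed topological disk. Its contour is read from a base point and is divided into consecutive arcs, the *sides*. There are $f$ features and a finite set of *candidates*.

Each candidate belongs to one feature. It has a *port* on one side, and a *footprint*, which is a compact connected subset of the figure containing the port. Typically the footprint consists of the site, the leader, and the stretch of contour occupied by the label. Two candidates *conflict* if their footprints intersect. We assume that candidates of the same feature conflict, as they do when they share a site.

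The algorithm receives the conflict graph, the order of the ports, and the feature and side of each candidate. Numbered by ports, the conflict graph is an ordered outerstring graph.

A *labeling* is an independent set $v_1<\dots<v_f$ with one candidate per feature. For given rational costs, its cost is
$$\sum_{i=1}^{f}c(v_i)+\sum_{i=1}^{f-1}c(v_i,v_{i+1}).$$

A *group* is a nonempty set of features. It is *satisfied* if its candidates are consecutive in the labeling and lie on one side. Hard groups must be satisfied. A soft group lowers the cost by a given reward if it is satisfied.

The fixed-candidate model of [7] without ordering constraints is a special case, with arbitrary label heights. Take one candidate for each pair of a site and a reference point. Extend the box vertically until all label intervals fit, and replace each open label interval by a slightly shorter closed one.

### Paths that carry independent sets

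**Lemma 6.** *Let $G$ be an ordered outerstring graph. Let $H$ be an acyclic digraph with a source $s$, a sink $t$ and rational arc costs. Suppose each node $h\notin\{s,t\}$ carries a vertex $\lambda(h)$ of $G$, and $\lambda$ strictly increases along arcs between such nodes. Then in polynomial time one can find a cheapest $s$–$t$ path whose inner nodes carry an independent set of $G$, or decide that none exists.*

*Proof.* Number the nodes $0,\dots,M$ so that $s=0$, $t=M$, and $\lambda$ is nondecreasing on the rest. Every arc $(i,j)$ then has $i<j$.

Define a graph $G'$ whose vertices are the arcs of $H$, ordered by their tails with ties broken arbitrarily. Distinct arcs $(i,j)$ and $(i',j')$ are adjacent if either of the following holds:

- the intervals $[i,j)$ and $[i',j')$ intersect;
- $i,i'\ne0$, and $\lambda(i),\lambda(i')$ are equal or adjacent in $G$.

We claim that $G'$ is an ordered outerstring graph. Surround a representation of $G$ by a collar, and place points $z_0,\dots,z_{M-1}$ in order on the new boundary. For $0<i<M$, draw a curve through the interior of the collar from $z_i$ to the anchor of $\lambda(i)$. Since $\lambda$ is nondecreasing, these curves can be drawn to meet only at common anchors.

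Represent $(i,j)$ by the closed boundary arc from $z_i$ to $z_{j-1}$, anchored at $z_i$. If $i\neq0$, add the curve at $z_i$ and the set $K_{\lambda(i)}$. These connected sets intersect exactly as $G'$ prescribes.

Choose $L$ larger than twice the sum of the absolute arc costs, and give $(i,j)$ the weight $(j-i)L-\operatorname{cost}(i,j)$. The intervals of an independent set of $G'$ are disjoint, so their total length is at most $M$. Equality holds exactly when they tile $[0,M)$, that is, when the arcs form an $s$–$t$ path. The arcs of an $s$–$t$ path are independent in $G'$ exactly when its inner nodes carry an independent set of $G$.

By the choice of $L$, a maximum-weight independent set of $G'$ is a cheapest such path whenever one exists. Apply Theorem 1. ∎

*Proof of Theorem 2.* We use the standard way of expressing consecutiveness by counting adjacent pairs. For candidates $u<v$ on the same side, let $g(u,v)$ be the number of hard groups containing the features of both. For candidates on different sides, put $g(u,v)=0$.

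In a labeling, split the candidates of a group $Q$ into maximal consecutive runs that each lie on one side. If there are $\rho$ runs, then $Q$ contributes $|Q|-\rho$ to $\sum_i g(v_i,v_{i+1})$. This is at most $|Q|-1$, with equality exactly when $Q$ is satisfied. So all hard groups are satisfied if and only if
$$\sum_{i=1}^{f-1}g(v_i,v_{i+1})=g^*,\qquad\text{where } g^*=\sum_{Q\text{ hard}}(|Q|-1).$$

Let $H$ have nodes $s$, $t$ and $(v,i,\gamma)$, where $v$ is a candidate, $1\le i\le f$ and $0\le\gamma\le g^*$. The node $(v,i,\gamma)$ carries $v$. The arcs are:

- $s\to(v,1,0)$, of cost $c(v)$;
- $(u,i,\gamma)\to(v,i+1,\gamma+g(u,v))$ whenever $u<v$ and both nodes exist, of cost $c(v)+c(u,v)$;
- $(v,f,g^*)\to t$, of cost $0$.

An independent set of $f$ candidates contains exactly one candidate per feature. So the paths in Lemma 6 correspond to the labelings that satisfy all hard groups, with the same costs. The digraph has polynomial size.

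Now suppose each feature lies in at most $d$ soft groups. Let each node also record the length of the current run for every soft group containing its feature. Subtract a group's reward on the arc at which its run length reaches the size of the group. This multiplies the number of nodes by at most $f^d$, which is polynomial for fixed $d$. ∎

For explicitly given polyline leaders, the algorithm of [9] can replace Theorem 1 in this reduction and gives a much smaller exponent. Theorem 1 removes all dependence on the shape of the leaders: pairwise conflict tests suffice.

## 7. Ordering across sides is hard

Here the sites lie in a rectangle with ports on its left and right sides. A *po*-leader runs vertically from its site to the height of its port, and then horizontally to the port. We are given a partial order $\preccurlyeq$ on the sites. The constraint $s\preccurlyeq s'$ requires the port of $s$ to be at least as high as the port of $s'$, whichever sides they use.

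*Proof of Theorem 3.* Membership in NP is clear. We reduce from Clique. Let $F$ be a graph with $\nu$ vertices and $\mu$ edges, and let $k$ be the required clique size. Put $\kappa=\binom k2$. We may assume $2\le k\le\nu$ and $\kappa\le\mu$.

Create a site $a_u$ for each vertex $u$, a site $b_e$ for each edge $e$, and one more site $z$. Give them distinct $x$-coordinates, with all $a_u$ left of $z$ and all $b_e$ right of $z$. Place the sites and ports at distinct integer heights, in the following order from top to bottom:

1. the site $z$;
2. $k$ left ports, called *high*;
3. the sites $a_u$;
4. $\kappa$ right ports, called *high*;
5. $\nu-k$ left ports, called *low*;
6. the sites $b_e$;
7. $\mu-\kappa$ right ports, called *low*;
8. one last right port.

Labels have height $1/2$, so labels at distinct ports never overlap. Require $a_u\preccurlyeq b_e$ whenever $u\in e$, and $s\preccurlyeq z$ for every site $s$. This defines a partial order.

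Suppose there is a crossing-free labeling that respects the order. There are as many ports as sites, so every port is used, and $z$ must take the lowest one. The vertical segment of its leader then spans the heights of all other ports. This forces every $a_u$ to the left side and every $b_e$ to the right side.

The constraint $a_u\preccurlyeq b_e$ now fails exactly when $a_u$ is low and $b_e$ is high. So the $\kappa$ high edges have all their endpoints among the $k$ high vertices, which therefore form a clique.

Conversely, given a $k$-clique, send its vertices and edges to the high ports on their respective sides. Send the other vertices and edges to the low ports, and $z$ to the last port. On each side, among the sites going up, give higher ports to sites farther from that side. Among the sites going down, give lower ports to sites farther from that side.

Every horizontal segment then passes entirely above or below each leader whose site is nearer to its side. The leader of $z$ separates the two families and passes below the right one. The labeling is crossing-free and satisfies all constraints. ∎

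## 8. Open problems

Can the anchor order be dropped from the input of Theorem 1? Does the theorem extend to all ordered graphs with no induced pair of crossing edges, the class treated in [5]? Our proofs of Lemmas 2 and 3 use planarity and do not cover that class. It would also be valuable to reduce the exponent to a practical value.
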